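\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Far Countryman lines under Martin's Axiom]
{Far Countryman lines under Martin's Axiom: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymeris, and independently Moore and Todorcevic, proved that Martin's Axiom
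is consistent with the existence of $2^{\omega_1}$ coherent Aronszajn trees,
no two of which have club-isomorphic subtrees, and of as many pairwise far
Countryman lines. We give a short proof that uses only textbook set theory.
Each tree is added by finite conditions, together with countable partitions
that prescribe the levels at which it splits. The chain condition is a single
$\Delta$-system argument, and the pigeonhole principle keeps the trees apart
in every further ccc extension.
\end{abstract}

\maketitle

\section{Introduction}

An uncountable linear order $L$ is a \emph{Countryman line} if $L\times L$,
ordered coordinatewise, can be covered by countably many chains. Shelah
\cite{Shelah} constructed the first example. Two linear orders are \emph{far}
if they have no isomorphic uncountable suborders. A Countryman line is always
far from its reverse, and under $\PFA$ this is the only obstruction: by
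Moore's theorem \cite{Moore}, every Aronszajn line then contains a copy of
any given Countryman line or of its reverse.

For some time $\MA_{\omega_1}$ was believed to give such a two-element basis
for the Countryman lines. This was recently refuted by Polymeris
\cite{Polymeris} and by Moore and Todorcevic \cite{MT}. Polymeris builds a
large family of coherent trees from $\diamondsuit$. He then adapts a
preservation method of Abraham and Shelah \cite{AS} to force $\MA$ without
making any two of the trees club-isomorphic on subtrees.

The proof of Moore and Todorcevic is the closest to the one given here. It
uses the family $\U(T)$ of those $X\subseteq\omega_1$ that contain all the
splitting levels of some uncountable subset of $T$. Their idea is to make the
$\U(T)$ distinct ultrafilters extending the club filter. The trees are
supplied by a theorem of Benhamou, Moore and Serafin \cite{BMS}, in which a
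Cohen real produces a coherent Suslin tree $T$, by a result of Todorcevic,
and a second ccc forcing puts a prescribed filter inside $\U(T)$. This is
iterated along an almost disjoint family of stationary sets. The conclusion
is then drawn from the structure theory of \cite{Lipschitz}: $\U(T)$ is a
filter, and under $\MA_{\omega_1}$ a coherent tree club-embeds into each of
its subtrees.

We keep Moore and Todorcevic's idea of separating trees by filters that extend
the club filter, and replace the machinery around it with one elementary
poset. Given a filter $\F$, this poset adds a coherent sequence and, \emph{at
the same time}, for each $X\in\F$, a partition of the \emph{whole} sequence
into countably many pieces that split only in $X$. Since the tree is not
fixed beforehand, we can amalgamate two conditions by making them split at a
level of our choice. No Suslin tree or guessing principle is needed. Since
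the pieces cover the whole sequence, the pigeonhole principle takes the place
of the structure theory of coherent trees. Martin's Axiom is forced at the
end in the usual way, and plays no part in separating the trees.

We prove the main theorem of \cite{Polymeris} in the following form.

\begin{maintheorem}\label{thm:main}
Assume $2^{\omega_1}=\omega_2$. Some ccc forcing extension satisfies
$\MA+2^{\omega}=\omega_2$ and contains
\begin{enumerate}
\item $2^{\omega_1}$ coherent Aronszajn trees, no two of which have
club-isomorphic subtrees;
\item $2^{\omega_1}$ Countryman lines, each of which is far from all the
others and from their reverses.
\end{enumerate}
\end{maintheorem}

\noindent\emph{Terminology and notation:}
For functions $s,t$ defined on sets of ordinals, put
\[
D(s,t)=\{\xi\in\dom(s)\cap\dom(t): s(\xi)\ne t(\xi)\}.
\]
If this set is nonempty, its least element is $\Delta(s,t)$. We say that $s$
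and $t$ \emph{split in $X$} if $\Delta(s,t)$ exists and belongs to $X$.

Our trees are downward closed subsets of $\omega^{<\omega_1}$, ordered by
inclusion. A tree $T$ is \emph{coherent} if $D(s,t)$ is finite for all
$s,t\in T$. A \emph{subtree} is an uncountable downward closed subset. We
write $T\res C$ for the set of nodes with height in $C$. Trees $T$ and $S$
are \emph{club-isomorphic} if $T\res C$ and $S\res C$ are isomorphic for some
club $C\subseteq\omega_1$. Such an isomorphism necessarily preserves heights.

We write $s<_{\lex}t$ if either $s\subsetneq t$, or $\xi=\Delta(s,t)$ exists
and $s(\xi)<t(\xi)$. The extensions of a fixed sequence form a convex set in
this linear order. A filter on $\omega_1$ is \emph{uniform} if all its
members are uncountable. A poset is \emph{Knaster} if every uncountable set
of conditions has an uncountable pairwise compatible subset.

\section{Preliminary analysis}

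In this paper a \emph{coherent sequence} is a sequence
$e=\langle e_\alpha:\alpha<\omega_1\rangle$ of injections
$e_\alpha:\alpha\to\omega$ such that every $D(e_\alpha,e_\beta)$ is finite.
It determines a tree and a linear order,
\[
T(e)=\{e_\alpha\res\xi:\xi\le\alpha<\omega_1\},\qquad
L(e)=(\{e_\alpha:\alpha<\omega_1\},<_{\lex}).
\]
The next fact is well known, and its last part is due to Todorcevic (see
\cite{Coherent}). We include the proof for completeness.

\begin{fact}\label{fact:basic}
Let $e$ be a coherent sequence.
\begin{enumerate}
\item $T(e)$ is a coherent Aronszajn tree.
\item Every subset of $L(e)$ has a countable coinitial subset.
\item $L(e)$ is a Countryman line.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Coherence is clear. Level $\xi$ consists of finite modifications of
$e_\xi$, so it is countable. The union of an uncountable chain would inject
$\omega_1$ into $\omega$.

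(2) Otherwise $L(e)$ has a strictly decreasing $\omega_1$-sequence. On each
level of $T(e)$, some node is extended by uncountably many of its terms, and
hence, by convexity, by a tail of them. These nodes form an uncountable
chain.

(3) For this proof only, set $e_\alpha(\alpha)=-1$, so that $<_{\lex}$ is
always decided at the first difference. By symmetry it suffices to cover the
pairs $(e_\alpha,e_\beta)$ with $\alpha\le\beta$. Given such a pair, choose
$n<\omega$ such that for each $\xi\le\alpha$ the values $e_\alpha(\xi)$ and
$e_\beta(\xi)$ are equal or are both below $n$. The set
$F=\{\xi\le\alpha:e_\alpha(\xi)<n\}$ is finite. The \emph{type} of the pair
consists of $n$ and the list of the $(e_\alpha(\xi),e_\beta(\xi))$ for
$\xi\in F$, in increasing order of $\xi$. There are countably many types. We
check that the pairs of each type form a chain.

Let $(e_{\alpha'},e_{\beta'})$ have the same type, with associated set $F'$.
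Suppose that $e_\alpha<_{\lex}e_{\alpha'}$, with first difference at $\xi$.
Then $F\cap\xi=F'\cap\xi$. The functions $e_\beta$ and $e_{\beta'}$ agree on
this set because the types are equal. They also agree on the rest of $\xi$,
where they coincide with $e_\alpha$ and $e_{\alpha'}$. If $\xi$ were in $F'$,
then $e_\alpha(\xi)<e_{\alpha'}(\xi)<n$, so $\xi$ would occupy the same
position in $F$ as in $F'$, and the types would differ. Hence
$e_{\beta'}(\xi)=e_{\alpha'}(\xi)\ge n$. As $e_\beta(\xi)$ is below $n$ or
equal to $e_\alpha(\xi)$, we get $e_\beta(\xi)<e_{\beta'}(\xi)$. Thus
$e_\beta<_{\lex}e_{\beta'}$.
\end{proof}

Here is the property that we will force.

\begin{definition}
A coherent sequence $e$ \emph{concentrates on} $X\subseteq\omega_1$ if there
is a coloring $c:\omega_1\to\omega$ such that $e_\alpha$ and $e_\beta$ split
in $X$ whenever $\alpha\ne\beta$ and $c(\alpha)=c(\beta)$. We call
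$c(\alpha)$ the \emph{color} of $e_\alpha$.
\end{definition}

This property persists in any extension with the same $\omega_1$, since the
same coloring witnesses it. It separates both the trees and the lines. Part
(2) below is a local form of the standard passage from monotone maps to
club-isomorphisms (see the discussion in \cite[Section 2]{MT}).

\begin{proposition}\label{prop:far}
Let $e$ and $d$ be coherent sequences. Suppose that every club has disjoint
subsets $X$ and $Y$ such that $e$ concentrates on $X$ and $d$ concentrates on
$Y$. Then
\begin{enumerate}
\item $T(e)$ and $T(d)$ have no club-isomorphic subtrees;
\item $L(e)$ is far from $L(d)$ and from its reverse.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $f:T\res C\to S\res C$ is an isomorphism, where $C$ is a
club and $T\subseteq T(e)$ and $S\subseteq T(d)$ are subtrees. Take
$X,Y\subseteq C$ and colorings as in the hypothesis. For each $t\in T\res C$
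choose an $e_\alpha$ extending $t$ and a $d_\beta$ extending $f(t)$, and
assign their two colors to $t$. Uncountably many nodes receive the same pair
of colors, so two incomparable nodes $s,t$ do. Their images are also
incomparable, and therefore
\[
\delta:=\Delta(s,t)\in X,\qquad \varepsilon:=\Delta(f(s),f(t))\in Y.
\]
Since $\delta\in C$, it is the largest height of a common predecessor of $s$
and $t$ in $T\res C$. Likewise $\varepsilon$ is the largest height of a
common predecessor of $f(s)$ and $f(t)$ in $S\res C$. So
$\delta=\varepsilon$, although $X\cap Y=\emptyset$.

(2) Suppose that $f:A\to B$ is an increasing or decreasing bijection between
uncountable sets $A\subseteq L(e)$ and $B\subseteq L(d)$. Let $C$ be a club
of ordinals of the form $N\cap\omega_1$, where $N\prec H(\omega_2)$ is
countable and $e,d,f\in N$. Take $X,Y\subseteq C$ and colorings as in the
hypothesis. There are distinct $x,y\in A$ of the same color whose images also
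have the same color. Then $\delta:=\Delta(x,y)\in X$ and
$\varepsilon:=\Delta(f(x),f(y))\in Y$. By symmetry we may assume that
$\delta<\varepsilon$ and $x<_{\lex}y$. Fix $N$ as above with
$N\cap\omega_1=\varepsilon$.

Level $\delta+1$ of $T(e)$ is a countable element of $N$, so
$y\res(\delta+1)\in N$. By Fact~\ref{fact:basic}(2) and elementarity, $N$
includes a coinitial subset of $\{z\in A:y\res(\delta+1)\subseteq z\}$. Hence
there is $z\in A\cap N$ with $x<_{\lex}z\le_{\lex}y$. By convexity, $f(z)$
extends $f(x)\res\varepsilon=f(y)\res\varepsilon$. But $f(z)\in N$, so its
length is less than $\varepsilon$, a contradiction.
\end{proof}

\section{A Knaster forcing}

Throughout this section $\F$ is a uniform filter on $\omega_1$. We add a
coherent sequence that concentrates on every member of $\F$. In particular,
this reproves the result of \cite{BMS} that a ccc poset can add a coherent
Aronszajn tree $T$ with $\F\subseteq\U(T)$. The poset combines two familiar
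devices: finite approximations to a tree, which go back to Tennenbaum
\cite{Tennenbaum}, and finite approximations to a coloring, as in the
specializing poset of Baumgartner, Malitz and Reinhardt \cite{BMR}.

\begin{definition}
A condition of $\P(\F)$ is a triple $p=(u^p,e^p,c^p)$ such that:
\begin{itemize}
\item[(P1)] $u^p\subseteq\omega_1$ is finite, and
$e^p=\langle e^p_\alpha:\alpha\in u^p\rangle$ is a sequence of injections
$e^p_\alpha:u^p\cap\alpha\to\omega$;
\item[(P2)] $c^p$ is a finite partial function from $\F\times u^p$ to
$\omega$;
\item[(P3)] if $\alpha\ne\beta$, and $c^p(X,\alpha)$ and $c^p(X,\beta)$ are
defined and equal, then $e^p_\alpha$ and $e^p_\beta$ split in $X$.
\end{itemize}
Let $q\le p$ if $u^p\subseteq u^q$, $c^p\subseteq c^q$, and for all
$\alpha,\beta\in u^p$,
\[
e^p_\alpha\subseteq e^q_\alpha
\quad\text{and}\quad
D(e^q_\alpha,e^q_\beta)=D(e^p_\alpha,e^p_\beta).
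\]
\end{definition}

So an extension may not create new disagreements between old functions. When
two conditions are amalgamated, however, we are free to make the functions of
one disagree with those of the other. This is the point of the next proof.

\begin{theorem}\label{thm:knaster}
$\P(\F)$ is Knaster.
\end{theorem}

\begin{proof}
Let $W$ be an uncountable set of conditions. For $p\in W$, let $H^p$ be the
finite set of members of $\F$ mentioned in $\dom(c^p)$. Shrink $W$ so that
the $u^p$ form a $\Delta$-system with root $r$ and the $H^p$ form a
$\Delta$-system with root $H$. Since $\F$ is a uniform filter, there is
$\delta<\omega_1$ that lies above $r$ and belongs to every $X\in H$. After
discarding countably many conditions, every $u^p\setminus r$ lies strictly
above $\delta$. The following data have only countably many possible values,
so we may also assume that they do not depend on $p\in W$:
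\begin{itemize}
\item[(a)] $\langle e^p_\alpha:\alpha\in r\rangle$ and $c^p\res(H\times r)$;
\item[(b)] the set of triples $(X,\,c^p(X,\alpha),\,e^p_\alpha\res r)$ with
$(X,\alpha)\in\dom(c^p)$, $X\in H$ and $\alpha\notin r$.
\end{itemize}

Given distinct $p,q\in W$, we define a common extension $(u,e,c)$. Put
\[
u=u^p\cup u^q\cup\{\delta\},\qquad c=c^p\cup c^q.
\]
Then $u\cap\delta=r$, and $c$ is a function by (a). Choose injections
$g,h:u\to\omega$ whose ranges are disjoint from each other and from the
ranges of all the $e^p_\alpha$ and $e^q_\alpha$. Define injections
$e_\alpha:u\cap\alpha\to\omega$ as follows.
\begin{itemize}
\item For $\alpha\in u^p$, extend $e^p_\alpha$ by using $g$ at all new
arguments.
\item For $\alpha\in u^q$, extend $e^q_\alpha$ by using $h$ at all new
arguments.
\item Let $e_\delta$ be any injection from $r$ to $\omega$.
\end{itemize}
For $\alpha\in r$ there are no new arguments, so the first two clauses agree
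by (a). No disagreement has been added between two functions of $p$, or
between two functions of $q$. Hence $(u,e,c)$ extends both $p$ and $q$,
provided that it satisfies (P3).

Suppose then that $\alpha\ne\beta$ and $c(X,\alpha)=c(X,\beta)$. If both
pairs lie in $\dom(c^p)$, or both lie in $\dom(c^q)$, we are done. So assume
that $(X,\alpha)$ lies only in $\dom(c^p)$ and $(X,\beta)$ lies only in
$\dom(c^q)$. Then $X\in H$, and so $\alpha,\beta\notin r$ by (a). It follows
that $\alpha,\beta>\delta$ and
\[
e_\alpha(\delta)=g(\delta)\ne h(\delta)=e_\beta(\delta).
\]
If $e_\alpha$ and $e_\beta$ agree on $r$, then
$\Delta(e_\alpha,e_\beta)=\delta\in X$. Otherwise, use (b) to find
$\alpha'\in u^p\setminus r$ with
\[
c^p(X,\alpha')=c^q(X,\beta)=c^p(X,\alpha)
\quad\text{and}\quad
e^p_{\alpha'}\res r=e_\beta\res r.
\]
Then $\alpha'\ne\alpha$. As $r$ is an initial segment of $u$, we have
$\Delta(e_\alpha,e_\beta)=\Delta(e^p_\alpha,e^p_{\alpha'})$, and this ordinal
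is in $X$ by (P3) for $p$.
\end{proof}

\begin{lemma}\label{lem:generic}
$\P(\F)$ adds a coherent sequence that concentrates on every $X\in\F$.
\end{lemma}

\begin{proof}
For $X\in\F$ and $\gamma<\omega_1$, the conditions $p$ with
$(X,\gamma)\in\dom(c^p)$ are dense. Indeed, if $\gamma\notin u^p$, pick
$m<\omega$ outside the ranges of all the $e^p_\alpha$. Add $\gamma$ to $u^p$,
give the value $m$ at $\gamma$ to every $e^p_\alpha$ with $\alpha>\gamma$,
and take any injection $u^p\cap\gamma\to\omega$ as the function with index
$\gamma$. Then give $(X,\gamma)$ an unused color, if it has none.

Let $G$ be generic. By Theorem~\ref{thm:knaster}, $\omega_1$ is preserved. By
density, $e_\alpha=\bigcup\{e^p_\alpha:p\in G,\ \alpha\in u^p\}$ is an
injection from $\alpha$ to $\omega$, and $c=\bigcup_{p\in G}c^p$ is defined
on all of $\F\times\omega_1$. If $p\in G$ and $\alpha,\beta\in u^p$, then
$D(e_\alpha,e_\beta)=D(e^p_\alpha,e^p_\beta)$ by the definition of the order.
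Thus $e$ is coherent, and by (P3) the coloring $c(X,\cdot)$ witnesses that
$e$ concentrates on $X$.
\end{proof}

\section{Consistency results}

We use the following textbook results; see \cite{Jech,Kunen}.

\begin{fact}\label{fact:textbook}
\leavevmode
\begin{enumerate}
\item $\omega_1$ can be partitioned into $\omega$ stationary sets, and there
are $2^{2^\omega}$ ultrafilters on $\omega$.
\item A finite support product of Knaster posets is Knaster, hence ccc.
\item (Solovay--Tennenbaum, Martin--Solovay) If $\kappa>\omega_1$ is regular
and $2^{<\kappa}=\kappa$, then some ccc poset forces
$\MA+2^\omega=2^{\omega_1}=\kappa$.
\item Every club subset of $\omega_1$ in a ccc extension includes a club of
the ground model.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the ground model $V$, fix $\pi:\omega_1\to\omega$ with every
$\pi^{-1}\{n\}$ stationary, and fix distinct ultrafilters $U_i$
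($i<\omega_2$) on $\omega$. Let $\F_i$ be the filter generated by the sets
\[
C\cap\pi^{-1}[a]\qquad(C\text{ a club},\ a\in U_i).
\]
These sets are stationary, and their family is closed under finite
intersections, so $\F_i$ is uniform.

Force with the finite support product of the $\P(\F_i)$, $i<\omega_2$. By
Theorem~\ref{thm:knaster} and Fact~\ref{fact:textbook}(2), this product is
ccc. It has size $\omega_2$, so a count of nice names shows that
$2^{\omega_1}=\omega_2$ still holds. By Lemma~\ref{lem:generic}, coordinate
$i$ adds a coherent sequence $e^i$ that concentrates on every member of
$\F_i$. Now force $\MA+2^\omega=2^{\omega_1}=\omega_2$ by
Fact~\ref{fact:textbook}(3), and work in the resulting ccc extension of $V$.
Each $e^i$ still concentrates on every member of $\F_i$.

Let $i\ne j$ and let $C$ be a club. By Fact~\ref{fact:textbook}(4) there is a
club $E\subseteq C$ in $V$. Pick $a\in U_i\setminus U_j$. Then
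\[
X=E\cap\pi^{-1}[a]\in\F_i
\quad\text{and}\quad
Y=E\cap\pi^{-1}[\omega\setminus a]\in\F_j
\]
are disjoint subsets of $C$. So Proposition~\ref{prop:far} applies to $e^i$
and $e^j$. Together with Fact~\ref{fact:basic}, it shows that the trees
$T(e^i)$ and the lines $L(e^i)$, for $i<\omega_2=2^{\omega_1}$, are as
required.
\end{proof}

\section{Final remarks and open questions}

The value $\omega_2$ is not special. If $\kappa>\omega_1$ is regular and
$2^{<\kappa}=\kappa$, first add $\kappa$ Cohen reals, so that there are at
least $\kappa$ ultrafilters on $\omega$. The same proof, with $\kappa$
factors, then gives both families in a model of
$\MA+2^\omega=2^{\omega_1}=\kappa$. The last paragraph of the proof also
applies in any further ccc extension, so no ccc forcing can make two of the
trees club-isomorphic on subtrees.

The trees have the stronger property called $\Xi^+$ in \cite{Polymeris}. To
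see this, fix distinct $i_0,\dots,i_{n-1}$, a club $C$, and an uncountable
set $A\subseteq\prod_{k<n}T(e^{i_k})$ of tuples whose entries have equal
height. As above, there are pairwise disjoint $X_k\in\F_{i_k}$ included in
$C$. The trees are special under $\MA_{\omega_1}$ \cite{BMR}, so we may
shrink $A$ until distinct tuples are incomparable in each coordinate. Shrink
it again to make the colors constant, as in the proof of
Proposition~\ref{prop:far}(1). Any two of the uncountably many remaining
tuples split in $X_k$ in coordinate $k$. Their $n$ splitting levels are
therefore distinct members of $C$, which gives $\Xi^+$.

Polymeris asks whether a family of $2^{\omega_1}$ such trees satisfying
$\Xi^+$ can be constructed from $\diamondsuit$ or a strengthening of it. The
argument above obtains one by forcing and does not settle that question.

\end{document}
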